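\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dK}{\partial K}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\delr}{\partial_r}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Cone}{\mathcal{C}^1}

\title[A short construction of the CR structure at infinity]{A short construction of the CR structure at infinity of asymptotically locally complex hyperbolic K\"ahler manifolds}
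\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of A.~Pinoy: a complete K\"ahler manifold that is negatively curved outside an essential subset, and whose curvature tends fast enough to that of the complex hyperbolic space, has a strictly pseudoconvex CR structure of class $\Cone$ at infinity.
Existence and regularity come from one elementary lemma on linear differential equations, applied first to the Jacobi equation and then to its tangential derivative.
The contact condition and the integrability are the limits of two standard identities of K\"ahler geometry.
\end{abstract}

\maketitle

\section{Introduction}

The natural complete metrics of a strictly pseudoconvex domain encode the CR geometry of its boundary, a principle that goes back to the work of C.~\textsc{Fefferman} \cite{Fef}.
The basic example is the ball, viewed as the complex hyperbolic space of holomorphic sectional curvature $-1$.
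Around any point its metric takes the form
\[
\dx r^2+4\sinh^2(r)\,\theta\otimes\theta+4\sinh^2(r/2)\,\gamma,
\]
where $\theta$ is a contact form on the sphere and $\gamma$ is its Levi form.
The CR structure of the sphere can thus be read from the two rates, $e^r$ and $e^{r/2}$, at which geodesics spread apart.
One may ask whether the behaviour of the curvature at infinity is enough to produce such a structure on an abstract manifold.

In real hyperbolic geometry, the corresponding question was studied by E.~\textsc{Bahuaud}, T.~\textsc{Marsh} and R.~\textsc{Gicquaud} \cite{BM,Bah,BG,Gic}, following M.~\textsc{Anderson} and R.~\textsc{Schoen} \cite{AS}.
For K\"ahler manifolds, J.~\textsc{Bland} \cite{Bla1,Bla2} obtained CR compactifications from strong assumptions formulated in coordinates.
An answer in purely geometric terms was found by A.~\textsc{Pinoy} \cite{Pin1}.
In a second paper \cite{Pin2}, which builds on the estimates of the first, he treated almost Hermitian manifolds and lowered the decay rate needed for the CR structure from $\frac32$ to $1$.

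We give here a much shorter proof of the four main theorems of \cite{Pin1}, with the improved rate of \cite{Pin2}.
The almost Hermitian case is not considered.
In the statements, $R^0$ is the curvature tensor of constant holomorphic sectional curvature $-1$, $r$ is the distance to $K$, and $E$ is the normal exponential map of $\dK$.
Definitions are recalled in section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Let $(M,g,J)$ be a complete non-compact K\"ahler manifold of real dimension $2n+2\geqslant4$, with an essential subset $K$ outside of which the sectional curvature is non-positive.
Suppose that $\|R-R^0\|_g=\bigO(e^{-ar})$ for some $a>1$.
Then there are on $\dK$ a continuous $1$-form $\eta$ without zeros and a continuous positive semi-definite symmetric $2$-tensor $\gamma_H$, positive definite on $H=\ker\eta$, such that
\[
E^*g=\dx r^2+e^{2r}\eta\otimes\eta+e^r\gamma_H+h_r .
\]
Here $h_r$ is a symmetric $2$-tensor on $\dK$ whose norm for $g|_{\dK}$ is $\bigO(e^{(2-\alpha)r})$, for every $\alpha\in(1,2)$ with $\alpha\leqslant a$.
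\end{thmx}

The choice $\alpha=\min\{a,\frac32\}$ gives the remainder estimate of \cite{Pin1}, without the factor $r+1$ that appears there when $a=\frac32$.
Regularity is obtained by controlling one derivative of the curvature.

\begin{thmx}\label{thm:B}
Suppose in addition that $\|\nabla R\|_g=\bigO(e^{-br})$ for some $b>1$.
Then $\eta$ is a contact form of class $\Cone$, and its Reeb vector field spans the kernel of $\gamma_H$.
\end{thmx}

\begin{thmx}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:B}, the restriction of $\gamma_H$ to $H$ is of class $\Cone$.
If $\min\{a,b\}>\frac32$, then the whole tensor $\gamma_H$ is of class $\Cone$.
\end{thmx}

\begin{thmx}\label{thm:D}
Under the hypotheses of Theorem~\ref{thm:B}, $H$ carries an integrable almost complex structure $J_H$ of class $\Cone$ such that $\gamma_H=\dx\eta(\cdot,J_H\cdot)$ on $H$.
Thus $(\dK,H,J_H)$ is a strictly pseudoconvex CR manifold of class $\Cone$.
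\end{thmx}

Several ingredients are borrowed.
As in \cite{Pin1}, the structure at infinity is the limit of the rescaled components of Jacobi fields in a radially parallel frame.
That the slower growth along $H$ allows the rate $1$ was discovered in \cite{Pin2}.
Differentiating a radial equation along the boundary is the method of \cite{Bah,BG}, where it is applied to the Riccati system in Fermi coordinates.
Our analytic lemma is a simple case of classical asymptotic integration \cite[Chapter~3]{CL}.

The simplification comes from three changes.
First, we differentiate the Jacobi equation in the parallel frame.
The derivative of a Jacobi field then solves the same linear equation with a small source term, so the lemma that gives convergence also gives $\Cone$ convergence.
No estimate on the shape operator or on its covariant derivative is needed.
Second, the limit is a coframe because the squared length of a Jacobi field is convex; this replaces the volume comparison used in \cite{Pin1,Pin2}.
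Third, the Levi form is computed from the closedness of the K\"ahler form, and integrability follows from the vanishing of the torsion, without any Nijenhuis tensor.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions and the analytic lemma.
Theorem~\ref{thm:A} is proved in section~\ref{sec:jacobi}, Theorems~\ref{thm:B} and~\ref{thm:C} in section~\ref{sec:contact}, and Theorem~\ref{thm:D} in section~\ref{sec:complex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We use the sign convention $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$, for which $g(R(X,Y)X,Y)$ has the sign of the sectional curvature.
The model tensor is given by
\[
4R^0(X,Y)Z=g(Y,Z)X-g(X,Z)Y+g(JY,Z)JX-g(JX,Z)JY+2g(X,JY)JZ .
\]
It is parallel, since $g$ and $J$ are.

Let $K\subset M$ be a compact domain with smooth boundary and outward unit normal $\nu$.
It is an \emph{essential subset} if $g(\nabla_v\nu,v)\geqslant0$ for all $v\in T\dK$, and if $E(r,p)=\exp_p(r\nu_p)$ is a diffeomorphism from $\R_+\times\dK$ onto $\overline{M\setminus K}$.
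For $v$ tangent to $\dK$ we set $Y_v=E_*v$.
This vector is orthogonal to $\delr$ by the Gauss lemma.
If $u$ and $v$ are vector fields on $\dK$, then $[\delr,Y_v]=0$ and $[Y_u,Y_v]=Y_{[u,v]}$.
A prime denotes a derivative in $r$.

\subsection{Contact and CR manifolds}
A $1$-form $\eta$ of class $\Cone$ without zeros is a \emph{contact form} if $\dx\eta$ is non-degenerate on $H=\ker\eta$.
Its \emph{Reeb vector field} $\xi$ is determined by $\eta(\xi)=1$ and $\dx\eta(\xi,\cdot)=0$.
An almost complex structure $J_H$ of class $\Cone$ on $H$ is \emph{integrable} if the bracket of any two $\Cone$ sections of
\[
H^{0,1}=\{u+iJ_Hu\mid u\in H\}
\]
takes its values in $H^{0,1}$.
By conjugation, this is equivalent to the same condition for $H^{1,0}$.
The resulting CR structure is \emph{strictly pseudoconvex} if $\dx\eta(\cdot,J_H\cdot)$ is positive definite on $H$.

\subsection{An analysis result}
Equip $\C^{n+1}$ with the real part $\langle\cdot,\cdot\rangle$ of its Hermitian product, and set
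\[
W=i\R\oplus\C^n\subset\C^{n+1},\qquad \Lambda=\operatorname{diag}(1,\tfrac12,\dots,\tfrac12).
\]
For $\lambda\in\{1,\frac12\}$, let $\pi_\lambda$ be the orthogonal projection onto the $\lambda$-eigenspace of $\Lambda$.

\begin{lemma}\label{lem:ode}
Let $a>1$ and $1-a\leqslant m<1$.
Let $z\colon\R_+\to W$ be a solution of
\[
z''=(\Lambda^2+Q)z+f,
\]
where $Q\colon\R_+\to\operatorname{End}_\R(W)$ and $f\colon\R_+\to W$ are continuous and
\[
|Q(r)|\leqslant Ae^{-ar},\qquad |f(r)|\leqslant Ae^{mr},\qquad |z(0)|+|z'(0)|\leqslant A .
\]
Let $\lambda\in\{1,\frac12\}$ and let $\mu\geqslant m$ satisfy $|\mu|<\lambda$.
Then there is $\ell\in\pi_\lambda W$ such that
\[
|\ell|\leqslant C,\qquad |\pi_\lambda z(r)-e^{\lambda r}\ell|\leqslant Ce^{\mu r}\quad\text{for all }r\geqslant0,
\]
with $C$ depending only on $A$, $a$, $m$, $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
The pair $P=(z,z')$ solves $P'=BP+(0,Qz+f)$, where $B(x,y)=(y,\Lambda^2x)$ has operator norm $1$.
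Since $|e^{tB}|\leqslant e^t$ for $t\geqslant0$, variation of constants gives
\[
e^{-r}|P(r)|\leqslant|P(0)|+\int_0^\infty e^{-s}|f(s)|\,\dx s+\int_0^r|Q(s)|\,e^{-s}|P(s)|\,\dx s ,
\]
and Gr\"onwall's inequality yields $|z|\leqslant Ce^r$.
Hence $F=\pi_\lambda(Qz+f)$ satisfies $|F|\leqslant Ce^{\mu r}$.
The equation $x''-\lambda^2x=F$ is solved by $\pi_\lambda z$, and also by
\[
x(r)=-\frac1{2\lambda}\int_0^\infty e^{-\lambda|r-s|}F(s)\,\dx s ,
\]
for which $|x|+|x'|\leqslant Ce^{\mu r}$ because $|\mu|<\lambda$.
Therefore $\pi_\lambda z-x=e^{\lambda r}\ell+e^{-\lambda r}\ell_-$ for some constant vectors $\ell$ and $\ell_-$, which are bounded in terms of the data at $r=0$.
As $e^{-\lambda r}\leqslant e^{\mu r}$, the lemma follows.
\end{proof}

\section{Normal Jacobi fields estimates}\label{sec:jacobi}

We now assume the hypotheses of Theorem~\ref{thm:A}.
They remain true if $a$ is decreased, and the objects constructed below do not depend on $a$.
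We may therefore suppose that $1<a<2$, and it suffices to bound $h_r$ for $\alpha=a$.

\subsection{Radially parallel unitary frames}
Let $U\subset\dK$ be a coordinate domain over which $TM$ has a smooth unitary frame $(e_0=\nu,e_1,\dots,e_n)$.
Extend this frame by parallel transport along the normal geodesics.
It stays unitary because $\nabla J=0$, and $e_0=\delr$.
We use it to regard vector fields on $E(\R_+\times U)$ as maps $\R_+\times U\to\C^{n+1}$.
Then $g$ is $\langle\cdot,\cdot\rangle$, $J$ is multiplication by $i$, and $\delr^\perp$ is $W$.
The connection reads
\[
\nabla_{\delr}X=X',\qquad \nabla_{Y_v}X=v\cdot X+\omega_vX,
\]
where $v\cdot X$ is the ordinary derivative along $v$, and $\omega_v$ is a skew-Hermitian \emph{complex} matrix depending linearly on $v$.
The definition of $R$ and the vanishing of the torsion give
\begin{gather}
\omega_v'=-R(\delr,Y_v),\label{eq:curv}\\
Y_{[u,v]}=u\cdot Y_v-v\cdot Y_u+\omega_uY_v-\omega_vY_u,\label{eq:torsion}
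\end{gather}
as well as $Y_v'=\nabla_{Y_v}\delr=\omega_ve_0$.
Differentiating the last identity, we find the Jacobi equation $Y_v''=-R(\delr,Y_v)\delr$.
For $X\in W$ we have $-R^0(\delr,X)\delr=\frac14X+\frac34g(X,J\delr)J\delr=\Lambda^2X$.
The Jacobi equation is thus
\begin{equation}\label{eq:jacobi}
Y_v''=(\Lambda^2+Q)Y_v,\qquad\text{where}\quad QX=-(R-R^0)(\delr,X)\delr ,
\end{equation}
and $|Q|=\bigO(e^{-ar})$.
The initial data are $Y_v(0)=v$ and $Y_v'(0)=\nabla_v\nu$.

All the estimates and limits below are uniform as long as the base point stays in a compact subset of $U$ and the tangent vectors involved stay bounded.

\subsection{The local coframe}
For $r\geqslant0$, define a smooth $W$-valued $1$-form $L_r$ on $U$ by
\[
L_r(v)=e^{-\Lambda r}Y_v(r)=\big(i\eta_r(v),\zeta_r(v)\big)\in i\R\oplus\C^n .
\]

\begin{proposition}\label{prop:coframe}
As $r\to\infty$, $L_r$ converges to a continuous $1$-form $L=(i\eta,\zeta)$, and
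\begin{equation}\label{eq:expansion}
\pi_\lambda Y_v=e^{\lambda r}\pi_\lambda L(v)+\bigO(e^{\lambda(1-a)r}),\qquad\lambda\in\{1,\tfrac12\}.
\end{equation}
In particular,
\begin{equation}\label{eq:small}
Y_v=e^{\Lambda r}L(v)+o(1).
\end{equation}
At every $p\in U$, the map $L\colon T_p\dK\to W$ is an isomorphism.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ode} to \eqref{eq:jacobi} with $f=0$, $m=1-a$ and $\mu=\lambda(1-a)$, which is allowed since $1<a<2$.
This gives \eqref{eq:expansion}.
Hence $L_r$ converges locally uniformly, and its limit is a continuous $1$-form.

The function $r\mapsto\frac12|Y_v|^2$ has derivative $g(\nabla_v\nu,v)\geqslant0$ at $r=0$, and second derivative
\[
|Y_v'|^2-g(R(\delr,Y_v)\delr,Y_v)\geqslant0 .
\]
Thus $|Y_v|\geqslant|v|$ for all $r$.
If $L(v)=0$, then $Y_v\to0$ by \eqref{eq:small}, and so $v=0$.
Both $T_p\dK$ and $W$ have real dimension $2n+1$, which proves the last claim.
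\end{proof}

In particular $\eta$ has no zeros, and $\zeta$ maps each fibre of $H=\ker\eta$ isomorphically onto $\C^n$.

\begin{definition}\label{def:infinity}
We define a symmetric tensor $\gamma_H$, a vector field $\xi$ and an almost complex structure $J_H$ on $H$ by
\[
\gamma_H(u,v)=\langle\zeta(u),\zeta(v)\rangle,\qquad \eta(\xi)=1,\quad\zeta(\xi)=0,\qquad \zeta(J_Hv)=i\zeta(v).
\]
\end{definition}

Another choice of $e_1,\dots,e_n$ leaves $\eta_r$ unchanged and multiplies $\zeta_r$ by a unitary matrix that does not depend on $r$.
Hence $\eta$, $\gamma_H$, $\xi$ and $J_H$ are defined on all of $\dK$.

\subsection{Asymptotic development of the metric}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:coframe}, $\gamma_H$ is continuous and positive semi-definite with kernel $\R\xi$, so it is positive definite on $H$.
Taking squared norms in \eqref{eq:expansion} and summing over $\lambda$, we get
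\[
|Y_v|^2=e^{2r}\eta(v)^2+e^r\gamma_H(v,v)+\bigO(e^{(2-a)r}).
\]
The theorem follows from the Gauss lemma, polarization, and the compactness of $\dK$.
\end{proof}

\section{The contact structure}\label{sec:contact}

From now on we assume the hypotheses of Theorem~\ref{thm:B}.
Decreasing $a$ once more, we suppose that $1<a<2$ and $a\leqslant b$.
If $\min\{a,b\}>\frac32$, we keep $a>\frac32$.

\subsection{Order one estimates}
Let $\partial_1,\dots,\partial_{2n+1}$ be the coordinate vector fields of $U$.

\begin{lemma}\label{lem:growth}
The quantities $Y_v$ and $\omega_v$ are $\bigO(e^r)$, and they are $\bigO(e^{r/2})$ if $v\in H$.
Moreover, $\partial_jQ=\bigO(e^{(1-a)r})$.
\end{lemma}

\begin{proof}
The bounds on $Y_v$ are contained in \eqref{eq:small}.
Those on $\omega_v$ follow by integrating \eqref{eq:curv}, as $R$ is bounded.
The entries of $Q$ are components of $R-R^0$ in our frame, and $\nabla(R-R^0)=\nabla R$.
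The derivative of such a component along $\partial_j$ is the corresponding component of $\nabla_{Y_{\partial_j}}R$, plus four terms that are bilinear in $R-R^0$ and $\omega_{\partial_j}$.
Hence
\[
|\partial_jQ|\leqslant C\big(\|\nabla R\|_g\,|Y_{\partial_j}|+\|R-R^0\|_g\,|\omega_{\partial_j}|\big)=\bigO(e^{(1-a)r}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:C1}
The following limits hold in the $\Cone$ topology on compact subsets of $U$:
\begin{enumerate}
\item $\eta_r\to\eta$;
\item $\zeta_r(v)\to\zeta(v)$, for every $\Cone$ vector field $v$ with values in $H$;
\item $\zeta_r\to\zeta$, provided that $a>\frac32$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=\sum_k v^k\partial_k$ be a $\Cone$ vector field such that $Y_v=\bigO(e^{\kappa r})$, with $\kappa\in\{1,\frac12\}$.
Since $Y_v=\sum_k v^kY_{\partial_k}$ and the $Y_{\partial_k}$ are smooth, we may differentiate \eqref{eq:jacobi} along $\partial_j$.
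The function $z=\partial_jY_v$ has locally bounded initial data and satisfies
\[
z''=(\Lambda^2+Q)z+(\partial_jQ)Y_v .
\]
By Lemma~\ref{lem:growth}, the source term is $\bigO(e^{mr})$ with $m=1+\kappa-a$.
Note that $m>-\frac12$ and $1-a\leqslant m<1$.
Let $\lambda\in\{1,\frac12\}$, and suppose that $m<\lambda$, that is,
\begin{equation}\label{eq:threshold}
a>1+\kappa-\lambda .
\end{equation}
Then Lemma~\ref{lem:ode} applies with $\mu=m$, and shows that $\partial_j\big(\pi_\lambda L_r(v)\big)=e^{-\lambda r}\pi_\lambda z$ converges locally uniformly.
Thus $\pi_\lambda L_r(v)\to\pi_\lambda L(v)$ in $\Cone$.

The three statements are the cases $(\kappa,\lambda)=(1,1)$, $(\frac12,\frac12)$ and $(1,\frac12)$, the required bound on $Y_v$ being given by Lemma~\ref{lem:growth}.
Condition \eqref{eq:threshold} reads $a>1$ in the first two cases and $a>\frac32$ in the third.
\end{proof}

\subsection{The contact form}

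\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:C1}(1), $\eta$ is of class $\Cone$ and $\dx\eta_r\to\dx\eta$.
In our frame, the K\"ahler form $\Omega=g(J\cdot,\cdot)$ is
\[
E^*\Omega=e^r(\dx r\wedge\eta_r+\sigma_r),\qquad\text{where}\quad\sigma_r(u,v)=\langle i\zeta_r(u),\zeta_r(v)\rangle .
\]
The $\dx r$ component of the equation $\dx\Omega=0$ is $(e^r\sigma_r)'=e^r\dx\eta_r$, so that
\[
\sigma_r=e^{-r}\sigma_0+\int_0^re^{s-r}\,\dx\eta_s\;\dx s .
\]
The right-hand side tends to $\dx\eta$ as $r\to\infty$.
Therefore
\begin{equation}\label{eq:levi}
\dx\eta(u,v)=\langle i\zeta(u),\zeta(v)\rangle .
\end{equation}
Since $\zeta|_H$ is a fibrewise isomorphism onto $\C^n$, the form $\dx\eta$ is non-degenerate on $H$.
Since $\zeta(\xi)=0$, the Reeb vector field is $\xi$.
\end{proof}

\subsection{Regularity of the Carnot--Carath\'eodory metric}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
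As $\eta$ is of class $\Cone$ and has no zeros, $H$ admits local frames of class $\Cone$.
Applying Proposition~\ref{prop:C1}(2) to such a frame shows that $\zeta|_H\colon H|_U\to U\times\C^n$ is a bundle isomorphism of class $\Cone$.
Hence $\gamma_H=\langle\zeta,\zeta\rangle$ is $\Cone$ on $H$.
If $\min\{a,b\}>\frac32$, then $\zeta$ itself is $\Cone$ by Proposition~\ref{prop:C1}(3), and so is $\gamma_H$.
\end{proof}

\section{The almost complex structure}\label{sec:complex}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We have just seen that $\zeta|_H$ is an isomorphism of class $\Cone$, so $J_H$ is of class $\Cone$.
For $u,v\in H$, equation \eqref{eq:levi} gives
\[
\dx\eta(u,J_Hv)=\langle i\zeta(u),i\zeta(v)\rangle=\gamma_H(u,v),
\]
which is positive definite.
It remains to prove integrability.

Extend $Y_v$, $\omega_v$, $L_r(v)$ and $L(v)$ to complex tangent vectors $v$ by $\C$-linearity, so that for instance $Y_{u+iw}=Y_u+iY_w\in\C^{n+1}$.
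Because the $\omega_v$ are complex matrices, both sides of \eqref{eq:torsion} are $\C$-bilinear, and this identity holds for complex vector fields.
For real $u$ and $w$, the vector
\[
L(u+iw)=\big(i\eta(u)-\eta(w),\ \zeta(u)+i\zeta(w)\big)
\]
vanishes exactly when $u,w\in H$ and $w=J_Hu$.
In other words, $H^{0,1}=\ker L$.

Let $Z_1$ and $Z_2$ be $\Cone$ sections of $H^{0,1}$.
Multiplying \eqref{eq:torsion} by $e^{-\Lambda r}$, we obtain
\[
L_r([Z_1,Z_2])=Z_1\cdot L_r(Z_2)-Z_2\cdot L_r(Z_1)+e^{-\Lambda r}\big(\omega_{Z_1}Y_{Z_2}-\omega_{Z_2}Y_{Z_1}\big).
\]
The real and imaginary parts of $Z_k$ are $\Cone$ sections of $H$.
By Proposition~\ref{prop:C1}(1) and~(2), $L_r(Z_k)$ tends to $L(Z_k)=0$ in $\Cone$, so the first two terms on the right tend to $0$.
The last term tends to $0$ as well: we have $|e^{-\Lambda r}|=e^{-r/2}$, while $\omega_{Z_k}=\bigO(e^{r/2})$ by Lemma~\ref{lem:growth} and $Y_{Z_k}=o(1)$ by \eqref{eq:small}.
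Hence $L([Z_1,Z_2])=0$, which means that $[Z_1,Z_2]$ takes its values in $H^{0,1}$.
\end{proof}

\begin{remark}
The structure just built is the boundary of the complex structure of $M$.
Attach a copy of $\dK$ to $M$ as the level $\rho=0$ of the function $\rho=e^{-r}$.
The coframe dual to $(e_0,\dots,e_n)$ is $(\dx r+ie^r\eta_r,\,e^{r/2}\zeta_r)$, so the forms of type $(1,0)$ are spanned by $\dx\rho-i\eta_r$ and the components of $\zeta_r$.
By Proposition~\ref{prop:coframe}, these forms extend continuously to $\rho=0$, where their real and imaginary parts still form a coframe.
Thus $J$ extends continuously to the compactification, and it induces $(H,J_H)$ on the boundary.
\end{remark}

\end{document}
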